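\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\LE}{\mathrm{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lattice points per volume and successive minima]{Sharp bounds on the number of lattice points per volume for prescribed successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
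\subjclass{11P21, 52A40, 52C07}
\keywords{Lattice points in convex bodies, successive minima, Blaschke shaking, simplices}

\begin{document}

\begin{abstract}
We bound the number of lattice points per volume of a convex body from above and from below by explicit functions of its successive minima $\lambda_1\le\dots\le\lambda_n$. Both bounds are attained by a simplex whenever $2,\lambda_2,\dots,\lambda_n$ are integer multiples of $\lambda_1$. For arbitrary minima they are optimal up to an error that vanishes with $\lambda_1$. In the first case the upper bound strictly improves the recent one of Wang and Xue, unless all minima coincide. The lower bound strengthens the one conjectured by Betke, Henk and Wills, and it is positive in the largest possible range. The main tool is a Blaschke shaking in directions of arbitrary real slope, which becomes available once one coordinate is made continuous.
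\end{abstract}

\maketitle

\section{Introduction and Results}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, compact convex sets with interior points, and $\LE(M)=|M\cap\Z^n|$ for the lattice point enumerator. The successive minima of $K\in\K^n$ are measured on its central symmetral $\cs(K)=\frac12(K-K)$:
\[
\lambda_i(K)=\min\{r>0:\dim(r\cs(K)\cap\Z^n)\ge i\},\qquad 1\le i\le n.
\]
By Minkowski's Second Theorem, they determine the volume up to a factor $n!$:
\begin{equation}\label{eq:mink}
\frac{2^n}{n!}\le\vol(K)\prod_{i=1}^n\lambda_i(K)\le 2^n.
\end{equation}
They also control how far $\LE(K)$ can be from $\vol(K)$; see \cite{AH} for a survey. With $\lambda_i=\lambda_i(K)$, Freyer and Lucas \cite[Theorem 1.1]{FL} proved that
\[
\prod_{i=1}^n\Big(1-\frac{n\lambda_i}{2}\Big)\le\frac{\LE(\inter K)}{\vol(K)}\le\frac{\LE(K)}{\vol(K)}\le\prod_{i=1}^n\Big(1+\frac{n\lambda_i}{2}\Big),
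\]
the first inequality under the assumption $\lambda_n\le 2/n$. Their work was guided by the following conjecture (cf.\ \cite{BHW} and \cite[Conjecture 2]{FL}).

\begin{conjecture}[Betke, Henk, Wills]
Every $K\in\K^n$ with successive minima $\lambda_1,\dots,\lambda_n$ satisfies
\begin{align}
\LE(K)&\le\vol(K)\prod_{i=1}^n\Big(1+\frac{i\lambda_i}{2}\Big),\label{eq:bhwup}\\
\LE(\inter K)&\ge\vol(K)\prod_{i=1}^n\Big(1-\frac{i\lambda_i}{2}\Big)\qquad\text{if }\lambda_n\le\frac2n.\label{eq:bhwlow}
\end{align}
\end{conjecture}

Recently, Wang and Xue \cite{WX} proved \eqref{eq:bhwup} in every dimension. They confirmed \eqref{eq:bhwlow} for $n=2$, and for general $n$ they obtained
\begin{equation}\label{eq:wxlow}
\LE(\inter K)\ge\vol(K)\Big(1-\frac n4\Big(\lambda_n+\sum_{i=1}^n\lambda_i\Big)\Big).
\end{equation}
They also showed that equality in \eqref{eq:bhwup} occurs only for integer dilates of unimodular simplices. Thus \eqref{eq:bhwup} is never attained when two of the minima differ.

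In this paper we look for the best constants when the whole vector of minima is prescribed. Let $n\ge2$ and $\lambda=(\lambda_1,\dots,\lambda_n)$ with $0<\lambda_1\le\dots\le\lambda_n$. The simplex
\[
\Delta_\lambda=\{x\in\R^n_{\ge0}:\lambda_1x_1+\dots+\lambda_nx_n\le2\}
\]
has successive minima $\lambda_1,\dots,\lambda_n$ and attains the lower bound in \eqref{eq:mink}. With $t_+=\max\{t,0\}$, we define the finite sums
\begin{align*}
U(\lambda)&=\frac{n!}{2^n}\,\lambda_2\cdots\lambda_n\sum_{y_2,\dots,y_n\in\Z_{\ge0}}(2+\lambda_1-\lambda_2y_2-\dots-\lambda_ny_n)_+,\\
L(\lambda)&=\frac{n!}{2^n}\,\lambda_2\cdots\lambda_n\sum_{y_2,\dots,y_n\in\Z_{>0}}(2-\lambda_1-\lambda_2y_2-\dots-\lambda_ny_n)_+.
\end{align*}
We call $\lambda$ \emph{divisible} if $2,\lambda_2,\dots,\lambda_n$ are integer multiples of $\lambda_1$. Any rational values of $\lambda_2,\dots,\lambda_n$ occur in infinitely many divisible vectors.

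\begin{theorem}\label{thm:main}
Let $K\in\K^n$ and $0<\lambda_1\le\dots\le\lambda_n$ with $\lambda_i(K)\le\lambda_i$ for all $i$. Then
\begin{equation}\label{eq:main}
L(\lambda)\vol(K)\le\LE(\inter K)\qquad\text{and}\qquad\LE(K)\le U(\lambda)\vol(K).
\end{equation}
Equality in the upper bound implies $\vol(K)=\vol(\Delta_\lambda)$. If $\lambda$ is divisible, then $\Delta_\lambda$ attains both bounds, so that
\begin{equation}\label{eq:extremal}
\frac{\LE(\inter\Delta_\lambda)}{\vol(\Delta_\lambda)}\le\frac{\LE(\inter K)}{\vol(K)}\le\frac{\LE(K)}{\vol(K)}\le\frac{\LE(\Delta_\lambda)}{\vol(\Delta_\lambda)}.
\end{equation}
\end{theorem}

For divisible $\lambda$ the constants are therefore optimal. By the equality statement in \cite{WX}, $U(\lambda)$ is then strictly smaller than the product in \eqref{eq:bhwup} unless $\lambda_1=\lambda_n$. For all other $\lambda$, the loss is controlled by the \emph{smallest} minimum.

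\begin{proposition}\label{prop:near}
For all $0<\lambda_1\le\dots\le\lambda_n$ we have
\[
U(\lambda)\le\Big(1+\frac{\lambda_1}{2}\Big)^n\,\frac{\LE(\Delta_\lambda)}{\vol(\Delta_\lambda)}
\qquad\text{and}\qquad
L(\lambda)\ge\frac{\LE(\inter\Delta_\lambda)}{\vol(\Delta_\lambda)}-\frac{n\lambda_1}{2}.
\]
If $\lambda_1+\dots+\lambda_n<2$, then $L(\lambda)>0$. Otherwise $\LE(\inter\Delta_\lambda)=0$, and no positive lower bound exists.
\end{proposition}

Estimating the two sums gives bounds in closed form.

\begin{corollary}\label{cor:closed}
Let $K\in\K^n$, $\lambda_i=\lambda_i(K)$ and $\sigma=\frac14\big(\lambda_1+\sum_{i=1}^n\lambda_i\big)$. Then
\begin{equation}\label{eq:sigma}
(1-n\sigma)\vol(K)\le\LE(\inter K)\le\LE(K)\le(1+\sigma)^n\vol(K).
\end{equation}
If $\lambda_1+\dots+\lambda_n\le2$, then also
\begin{equation}\label{eq:product}
\LE(\inter K)\ge\vol(K)\prod_{k=1}^n\Big(1-\frac{\lambda_1}{2}-\sum_{i=k+1}^n\frac{\lambda_i}{2}\Big),
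\end{equation}
and this inequality implies \eqref{eq:bhwlow}.
\end{corollary}

The lower bound in \eqref{eq:sigma} is \eqref{eq:wxlow} with the extra term $\lambda_n$ replaced by $\lambda_1$. On both sides of \eqref{eq:sigma}, the linear term $n\sigma$ is asymptotically exact for the integer dilates of $\Delta_\lambda$, for every divisible $\lambda$ (cf.\ Lemma \ref{lem:sums}). Inequality \eqref{eq:product} also improves, factor by factor, the constant $(1-\frac12\sum_i\lambda_i)^n$ that is derived in \cite[Section 4]{FL} from the covering radius.

The upper bound in \eqref{eq:sigma} beats \eqref{eq:bhwup} for all large dilates of any body with $\lambda_1<\lambda_n$, and the gain can be exponential in $n$ (cf.\ Remark \ref{rem:compare}). It should be said that $U(\lambda)$ does not improve \eqref{eq:bhwup} for every $\lambda$. For instance, if $n=2$, $\lambda_1=\lambda_2$ and $2/\lambda_1\notin\Z$, then \eqref{eq:bhwup} is smaller (cf.\ Section \ref{sec:two}).

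The formulas for $U$ and $L$ make sense for $\lambda_1=0$. In this limit, Theorem \ref{thm:main} compares the lattice sum of a concave function with its integral, and the constants are optimal without any arithmetic condition.

\begin{theorem}\label{thm:concave}
Let $d\ge1$, $C\in\K^d$ and $\lambda=(\lambda_1(C),\dots,\lambda_d(C))$. Every continuous concave function $f\colon C\to\R_{\ge0}$ satisfies
\[
L(0,\lambda)\int_Cf\le\sum_{y\in\inter C\cap\Z^d}f(y)\le\sum_{y\in C\cap\Z^d}f(y)\le U(0,\lambda)\int_Cf.
\]
For every $\lambda$, both constants are attained by $C=\Delta_\lambda$ and $f(y)=2-\langle\lambda,y\rangle$.
\end{theorem}

In view of these results, one might expect the best upper constant to come from a simplex in all cases, at least if the simplex may be enlarged. This is false already in the plane.

\begin{proposition}\label{prop:trapezoid}
The trapezoid $Q=\conv\{(0,0),(7,0),(1,3),(0,3)\}$ has successive minima $2/7$ and $2/3$, and
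\[
\frac{\LE(Q)}{\vol(Q)}>\frac{\LE(\Delta_\lambda)}{\vol(\Delta_\lambda)}\qquad\text{whenever }0<\lambda_1\le\frac27\text{ and }0<\lambda_2\le\frac23.
\]
\end{proposition}

So divisibility cannot be dropped from \eqref{eq:extremal}. We do not determine the exact constants for general non-divisible $\lambda$.

Our proof starts from the reduction to anti-blocking bodies in \cite{FL}. Further shakings along the lattice directions $e_j-e_i$ were used in \cite{FL} for $n=2$ and in \cite{WX} for all $n$. The fact that suitable sequences of shakings converge to a simplex is classical; see Campi, Colesanti and Gronchi \cite{CCG} and the references there. The obstacle is that a shaking along $e_j-te_1$ need not be monotone for $\LE$ when $t\notin\Z$. We therefore replace $\LE$ by a measure that is continuous in the first coordinate, at the cost of a dilation by $1\pm\lambda_1/2$. For this measure every real slope $t$ is admissible, and we can readjust the slopes after each round so as to approach a simplex.

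Section \ref{sec:pre} fixes notation and recalls the reduction from \cite{FL}. Section \ref{sec:shake} contains the shaking argument. The results in arbitrary dimension are proved in Section \ref{sec:n}, and Proposition \ref{prop:trapezoid} in Section \ref{sec:two}.

\section{Preliminaries}\label{sec:pre}

We denote the standard basis of $\R^n$ by $e_1,\dots,e_n$, and we write $y=(y_2,\dots,y_n)$ for the last $n-1$ coordinates of a point. The notation $\Delta_\lambda$ is used for every $\lambda\in\R^n_{>0}$, ordered or not. The vertices of $\Delta_\lambda$ are $0$ and $(2/\lambda_i)e_i$, so
\[
\vol(\Delta_\lambda)=\frac{2^n}{n!\,\lambda_1\cdots\lambda_n}\qquad\text{and}\qquad r\Delta_\lambda=\Delta_{\lambda/r}\quad(r>0).
\]
If $\Delta_\lambda\subseteq K\subseteq\prod_i[0,2/\lambda_i]$, then $\cs(K)$ contains the points $\pm e_i/\lambda_i$ and lies in $\prod_i[-1/\lambda_i,1/\lambda_i]$. For ordered $\lambda$ this gives $\lambda_i(K)=\lambda_i$. In particular, $\Delta_\lambda$ and $Q$ have the minima stated above.

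Let $\nu$ be the product of Lebesgue measure on $\R$ and counting measure on $\Z^{n-1}$. For a bounded Borel set $M\subseteq\R^n$ and either choice of sign, we have
\begin{equation}\label{eq:nu}
\nu(M)=\sum_{y\in\Z^{n-1}}\vol_1\{x_1\in\R:(x_1,y)\in M\}=\int_0^1\LE(M\pm\tau e_1)\,\mathrm d\tau.
\end{equation}
For a dilate of $\Delta_\lambda$, this reads
\begin{equation}\label{eq:nusimplex}
\nu(r\Delta_\lambda)=\frac1{\lambda_1}\sum_{y\in\Z_{\ge0}^{n-1}}\Big(2r-\sum_{i=2}^n\lambda_iy_i\Big)_+,
\end{equation}
which is continuous in $r$. The same formula with $y\in\Z_{>0}^{n-1}$ gives $\nu(\inter(r\Delta_\lambda))$. Hence, with $h=\lambda_1/2$,
\begin{equation}\label{eq:UL}
U(\lambda)=\frac{\nu((1+h)\Delta_\lambda)}{\vol(\Delta_\lambda)},\qquad
L(\lambda)=\frac{\nu(\inter((1-h)\Delta_\lambda))}{\vol(\Delta_\lambda)},
\end{equation}
the latter for $h<1$. If $h\ge1$, then $L(\lambda)=0$.

We use the following consequence of \cite[Theorem 3.1 and Lemma 3.3]{FL}.

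\begin{theorem}[Freyer, Lucas]\label{thm:FL}
For every $K\in\K^n$ there is a convex body $A\subseteq\R^n_{\ge0}$ which contains $0$ and the points $(2/\lambda_i(K))e_i$, $1\le i\le n$, and which satisfies
\[
\vol(A)=\vol(K),\qquad\LE(A)\ge\LE(K),\qquad\LE(\inter A)\le\LE(\inter K).
\]
\end{theorem}

\section{Shakings with real slope}\label{sec:shake}

In this section we solve the extremal problem for $\nu$ in place of $\LE$.

\begin{theorem}\label{thm:nu}
Let $\lambda\in\R^n_{>0}$ and $B\in\K^n$ with $\Delta_\lambda\subseteq B\subseteq\R^n_{\ge0}$. Then
\[
\frac{\nu(B)}{\vol(B)}\le\frac{\nu(\Delta_\lambda)}{\vol(\Delta_\lambda)}
\qquad\text{and}\qquad
\frac{\nu(\inter B)}{\vol(B)}\ge\frac{\nu(\inter\Delta_\lambda)}{\vol(\Delta_\lambda)}.
\]
\end{theorem}

Fix $j\in\{2,\dots,n\}$ and a real number $t>0$. Put $v=e_j-te_1$, and let $\pi_{j,t}(x)=x-x_jv$ be the projection onto $e_j^\perp$ along $v$. For $B\in\K^n$ and $z\in\pi_{j,t}(B)$, the set $\{s\in\R:z+sv\in B\}$ is a compact interval, whose length we call $\ell(z)$. We define
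\[
\sh_{j,t}(B)=\{z+sv:z\in\pi_{j,t}(B),\ 0\le s\le\ell(z)\}.
\]

\begin{lemma}\label{lem:shake}
Let $B\in\K^n$, $\sh=\sh_{j,t}$ and $\pi=\pi_{j,t}$.
\begin{enumerate}
\item[i)] $\sh(B)$ is a convex body of volume $\vol(B)$ that contains $\pi(B)$. If $B\subseteq B'\in\K^n$, then $\sh(B)\subseteq\sh(B')$.
\item[ii)] $\nu(\sh(B))\ge\nu(B)$ and $\nu(\inter\sh(B))\le\nu(\inter B)$.
\item[iii)] If $t=\lambda_j/\lambda_1$, then $\sh(r\Delta_\lambda)=r\Delta_\lambda$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell$ is concave and upper semicontinuous on $\pi(B)$, so $\sh(B)$ is convex and compact. Its volume is $\vol(B)$ by Fubini's theorem. The two inclusions in i) are immediate from the definition.

For ii), consider the shear $z+se_j\mapsto z+sv$, where $z\in e_j^\perp$. It translates each line parallel to $e_1$ within itself, and so it preserves $\nu$. Therefore
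\[
\nu(M)=\int_{e_j^\perp}|\{s\in\Z:z+sv\in M\}|\,\mathrm d\nu'(z),
\]
where $\nu'$ is Lebesgue measure in $z_1$ and counting measure in the remaining coordinates of $e_j^\perp$. We compare the integrands for each $z$. A closed interval of length $\ell$ contains at most $\lfloor\ell\rfloor+1$ integers, and $[0,\ell]$ contains exactly that many. This gives the first inequality.

The bodies $B$ and $\sh(B)$ have the same projection $\pi(B)$. For either of them, the line $z+\R v$ meets the interior precisely if $z$ is relatively interior to $\pi(B)$, and the intersection is then the chord without its endpoints. An open interval of length $\ell>0$ contains at least $\lceil\ell\rceil-1$ integers, and $(0,\ell)$ contains exactly that many. This gives the second inequality.

In iii) we have $\langle\lambda,v\rangle=0$. If $x\in r\Delta_\lambda$, then $\pi(x)=x-x_je_j+tx_je_1$ has non-negative coordinates and $\langle\lambda,\pi(x)\rangle=\langle\lambda,x\rangle$. Thus $\pi(x)\in r\Delta_\lambda$. Since $x_j\ge0$ on $r\Delta_\lambda$, every chord parallel to $v$ already starts at $s=0$.
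\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
For $\alpha>0$ let $\Delta(\alpha)=\Delta_{(\alpha,\lambda_2,\dots,\lambda_n)}$. Starting from $B_0=B$ and $\alpha_0=\lambda_1$, we construct convex bodies $B_k$ and numbers $\alpha_k>0$ with
\[
\Delta(\alpha_k)\subseteq B_k\subseteq\R^n_{\ge0}.
\]
Suppose that $B_k$ and $\alpha_k$ are given. Let $p\in B_k$ maximize the linear form $\alpha_kx_1+\sum_{j\ge2}\lambda_jx_j$ on $B_k$, and call the maximum $2r_k$. Then $r_k\ge1$ and
\begin{equation}\label{eq:sandwich}
\Delta(\alpha_k)\subseteq B_k\subseteq r_k\Delta(\alpha_k).
\end{equation}
With $t_j=\lambda_j/\alpha_k$, we set
\[
B_{k+1}=\sh_{n,t_n}\circ\dots\circ\sh_{2,t_2}(B_k)\qquad\text{and}\qquad\alpha_{k+1}=\alpha_k/r_k.
\]
By Lemma \ref{lem:shake} i) and iii), the body $B_{k+1}$ again lies between $\Delta(\alpha_k)$ and $r_k\Delta(\alpha_k)$. By Lemma \ref{lem:shake} i), it also contains the point
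\[
\pi_{n,t_n}\circ\dots\circ\pi_{2,t_2}(p)=\Big(p_1+\sum_{j=2}^nt_jp_j\Big)e_1=\frac{2}{\alpha_{k+1}}\,e_1.
\]
So $B_{k+1}$ contains all vertices of $\Delta(\alpha_{k+1})$, and the construction can be continued.

All $B_k$ have the same volume, whence
\[
r_0\cdots r_{k-1}\vol(\Delta_\lambda)=\vol(\Delta(\alpha_k))\le\vol(B)\qquad\text{for all }k.
\]
As $r_k\ge1$, it follows that $r_k\to1$.

The simplex $\Delta(\alpha_k)$ arises from $\Delta_\lambda$ by a dilation of the first coordinate, and such a dilation multiplies $\nu$ and $\vol$ by the same factor. Hence Lemma \ref{lem:shake} ii) and \eqref{eq:sandwich} give
\begin{align*}
\frac{\nu(B)}{\vol(B)}&\le\frac{\nu(B_k)}{\vol(B_k)}\le\frac{\nu(r_k\Delta(\alpha_k))}{\vol(\Delta(\alpha_k))}=\frac{\nu(r_k\Delta_\lambda)}{\vol(\Delta_\lambda)},\\
\frac{\nu(\inter B)}{\vol(B)}&\ge\frac{\nu(\inter B_k)}{\vol(B_k)}\ge\frac{\nu(\inter\Delta(\alpha_k))}{r_k^n\vol(\Delta(\alpha_k))}=\frac{\nu(\inter\Delta_\lambda)}{r_k^n\vol(\Delta_\lambda)}.
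\end{align*}
We let $k\to\infty$ and use the continuity of \eqref{eq:nusimplex}.
\end{proof}

\section{$n$-dimensional case}\label{sec:n}

We first pass from $\nu$ back to $\LE$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta=\Delta_\lambda$ and $h=\lambda_1/2$, and let $A$ be the body from Theorem \ref{thm:FL}. It suffices to argue for $A$. Since $\lambda_i(K)\le\lambda_i$, we have $\Delta\subseteq A\subseteq\R^n_{\ge0}$, and so
\begin{equation}\label{eq:segment}
[0,e_1]\subseteq h\Delta\subseteq hA.
\end{equation}

For the upper bound, put
\[
B=\conv\big((A+[0,e_1])\cup(1+h)\Delta\big).
\]
By \eqref{eq:segment} and the convexity of $A$, we have $B\subseteq(1+h)A$. Moreover, $A\subseteq B-\tau e_1$ for all $\tau\in[0,1]$, so \eqref{eq:nu} gives $\LE(A)\le\nu(B)$. We apply Theorem \ref{thm:nu} to $B$ and the simplex $(1+h)\Delta$. With \eqref{eq:UL} we obtain
\[
\LE(A)\le\nu(B)\le\frac{\nu((1+h)\Delta)}{(1+h)^n\vol(\Delta)}\vol(B)=U(\lambda)\frac{\vol(B)}{(1+h)^n}\le U(\lambda)\vol(A).
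\]

If equality holds throughout, then $B=(1+h)A$. Let $x$ be an extreme point of $A$. Then $(1+h)x$ is an extreme point of $B$, so it lies in $(1+h)\Delta$ or in $A+[0,e_1]\subseteq A+h\Delta$. In the second case $(1+h)x=a+hd$ with $a\in A$ and $d\in\Delta\subseteq A$, and extremality forces $x=d$. In both cases $x\in\Delta$. Hence $A=\Delta$ and $\vol(K)=\vol(\Delta)$.

For the lower bound we may assume $h<1$, and we put $B=(1-h)A$. By \eqref{eq:segment}, we have $\inter B+\tau e_1\subseteq\inter A$ for all $\tau\in[0,1]$. Now \eqref{eq:nu}, Theorem \ref{thm:nu} for the simplex $(1-h)\Delta$, and \eqref{eq:UL} give
\[
\LE(\inter A)\ge\nu(\inter B)\ge\frac{\nu(\inter((1-h)\Delta))}{(1-h)^n\vol(\Delta)}\vol(B)=L(\lambda)\vol(A).
\]

Finally, let $m(y)=(2-\sum_{i\ge2}\lambda_iy_i)/\lambda_1$, so that
\begin{equation}\label{eq:rows}
U(\lambda)\vol(\Delta)=\sum_{y\in\Z^{n-1}_{\ge0}}(m(y)+1)_+,\qquad
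L(\lambda)\vol(\Delta)=\sum_{y\in\Z^{n-1}_{>0}}(m(y)-1)_+.
\end{equation}
If $\lambda$ is divisible, then every $m(y)$ is an integer. The summands then count the integers $x_1$ with $0\le x_1\le m(y)$ and with $0<x_1<m(y)$, respectively. So the two sums equal $\LE(\Delta)$ and $\LE(\inter\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:near}]
We keep the notation $\Delta$, $h$ and $m(y)$. Theorem \ref{thm:nu}, applied to $(1+h)\Delta\supseteq\Delta$, shows that $U(\lambda)\vol(\Delta)\le(1+h)^n\nu(\Delta)$. Since $\nu(\Delta)=\sum_{y\in\Z^{n-1}_{\ge0}}m(y)_+\le\LE(\Delta)$, the first inequality follows.

Let $N$ be the number of $y\in\Z^{n-1}_{>0}$ with $m(y)>0$. By \eqref{eq:rows},
\[
\LE(\inter\Delta)\le\sum_{y\in\Z_{>0}^{n-1}}m(y)_+\le L(\lambda)\vol(\Delta)+N.
\]
The $N$ corresponding cubes $y-[0,1]^{n-1}$ do not overlap, and they lie in the facet $\Delta\cap e_1^\perp$, whose $(n-1)$-dimensional volume is $nh\vol(\Delta)$. This proves the second inequality.

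If $\sum_i\lambda_i<2$, then the term $y=(1,\dots,1)$ in $L(\lambda)$ is positive. Otherwise every $x\in\Z^n_{>0}$ has $\langle\lambda,x\rangle\ge2$, so $\LE(\inter\Delta)=0$.
\end{proof}

Next we estimate $U$ and $L$ one summation at a time. For lattice points in a simplex, this approach goes back to Lehmer \cite{Lehmer}.

\begin{lemma}\label{lem:sums}
Let $0<\lambda_1\le\dots\le\lambda_n$, $h_i=\lambda_i/2$ and $\sigma=\frac12(h_1+\sum_{i=1}^nh_i)$. Then
\begin{equation}\label{eq:firstorder}
1+n\sigma\le U(\lambda)\le(1+\sigma)^n,\qquad 1-n\sigma\le L(\lambda)\le(1-\sigma)_+^n,
\end{equation}
and
\begin{equation}\label{eq:Lproduct}
L(\lambda)\ge\prod_{k=1}^n(1-h_1-h_{k+1}-\dots-h_n)_+.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\colon\R\to\R_{\ge0}$ be convex and zero on $(-\infty,0]$. For $h>0$ we set
\[
S_h^+g(s)=h\sum_{y=0}^\infty g(s-yh),\qquad S_h^-g(s)=h\sum_{y=1}^\infty g(s-yh).
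\]
These are functions of the same kind. For a convex function, the trapezoidal rule overestimates the integral and the midpoint rule underestimates it. Thus
\begin{equation}\label{eq:HH}
\int_{-\infty}^sg\ \pm\ \frac h2\,g(s)\le S_h^\pm g(s)\le\int_{-\infty}^{s\pm h/2}g.
\end{equation}
Define $\varphi_1^\pm(s)=s_+$ and $\varphi_k^\pm=S_{h_k}^\pm\varphi_{k-1}^\pm$ for $2\le k\le n$. Then
\[
U(\lambda)=n!\,\varphi_n^+(1+h_1)\qquad\text{and}\qquad L(\lambda)=n!\,\varphi_n^-(1-h_1).
\]

With $\tau_k=\frac12(h_2+\dots+h_k)$, we claim that
\[
\frac{s^k}{k!}\pm\tau_k\frac{s^{k-1}}{(k-1)!}\le\varphi_k^\pm(s)\le\frac{(s\pm\tau_k)_+^k}{k!},
\]
the left inequality for $s\ge0$ and the right one for all $s$. This is clear for $k=1$. In the inductive step, the right inequality follows by integration from \eqref{eq:HH}. So does the left one, because the induction hypothesis also gives $\varphi_{k-1}^-(s)\le s^{k-1}/(k-1)!\le\varphi_{k-1}^+(s)$ for $s\ge0$. Since $\sigma=h_1+\tau_n$, we obtain \eqref{eq:firstorder} from $s=1\pm h_1$ and Bernoulli's inequality. If $h_1>1$, the bound $L(\lambda)\ge1-n\sigma$ is trivial.

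For \eqref{eq:Lproduct}, we show by induction that $\varphi_k^-\ge p_k$, where
\[
p_k(s)=\frac1{k!}\prod_{j=1}^k(s-h_{j+1}-\dots-h_k)_+.
\]
We have $p_1=\varphi_1^-$. Let $1\le k<n$ and $h=h_{k+1}$, and note that $p_{k+1}(s)=\frac{s_+}{k+1}\,p_k(s-h)$. It suffices to prove
\begin{equation}\label{eq:step}
p_{k+1}(s)-p_{k+1}(s-h)\le h\,p_k(s-h)\qquad\text{for all }s\in\R,
\end{equation}
since summation over $s,s-h,s-2h,\dots$ then gives $p_{k+1}\le S_h^-p_k\le\varphi_{k+1}^-$. Inequality \eqref{eq:step} is equivalent to
\[
(s_+-(k+1)h)\,p_k(s-h)\le(s-h)_+\,p_k(s-2h),
\]
which is trivial for $s\le(k+1)h$. So let $s>(k+1)h$. As the $h_i$ are non-decreasing, we can write $k!\,p_k(s)=\prod_{j=1}^k(s-c_j)_+$ with $0\le c_j\le(j-1)h$. Hence
\[
\frac{p_k(s-2h)}{p_k(s-h)}=\prod_{j=1}^k\Big(1-\frac{h}{s-h-c_j}\Big)\ge\prod_{j=1}^k\Big(1-\frac h{s-jh}\Big)=\frac{s-(k+1)h}{s-h},
\]
as required.
\end{proof}

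\begin{proof}[Proof of Corollary \ref{cor:closed}]
The bounds \eqref{eq:sigma} and \eqref{eq:product} follow from Theorem \ref{thm:main} and Lemma \ref{lem:sums}. To deduce \eqref{eq:bhwlow}, let $h_i=\lambda_i/2\le1/n$ and $s_j=h_{n-j+1}+\dots+h_n$. Since $h_1\le h_k$, the product in \eqref{eq:product} is at least $\prod_j(1-s_j)$. The sequences $(s_j)$ and $(jh_j)$ are non-decreasing and lie in $[0,1]$. For $1\le m\le n$ we have
\[
\sum_{j=1}^ms_j=\sum_{j=1}^mj\,h_{n-m+j}\ge\sum_{j=1}^mj\,h_j,
\]
with equality for $m=n$. So $(jh_j)$ majorizes $(s_j)$. The function $\prod_j(1-x_j)$ is Schur-concave on $[0,1]^n$, and thus $\prod_j(1-s_j)\ge\prod_j(1-jh_j)$.
\end{proof}

\begin{remark}\label{rem:compare}
We compare $(1+\sigma)^n$ with the product $P=\prod_i(1+ih_i)$ in \eqref{eq:bhwup}. Summation by parts gives
\[
\sum_{i=1}^nih_i-n\sigma=\frac12\sum_{j=2}^nj(n-j+1)(h_j-h_{j-1})\ge\frac n2(h_n-h_1).
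\]
Together with $x-x^2/2<\log(1+x)<x$ for $x>0$, this shows that $(1+\sigma)^n<P$ as soon as $h_n-h_1\ge n^2h_n^2$. This condition holds for all large dilates of a body with $\lambda_1<\lambda_n$.

Now let $n=2k$ and $\lambda_{k+1}=\dots=\lambda_n=2/n$, and let $\lambda_1,\dots,\lambda_k\to0$. Then $(1+\sigma)^n\to1.25^n$. On the other hand, pairing the indices $i$ and $3k+1-i$ gives $P\ge\prod_{i=k+1}^{n}(1+i/n)>3^{n/4}>1.31^n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
We may assume that $M=\max f>0$. For $N>0$ consider
\[
K_N=\{(x_1,y)\in\R\times C:0\le x_1\le Nf(y)\}\in\K^{d+1}.
\]
Its central symmetral contains $\pm\frac{NM}{2}e_1$ and $\{0\}\times\cs(C)$. For large $N$, Theorem \ref{thm:main} therefore applies to $K_N$ with the vector $(2/(NM),\lambda)$. We have $\vol(K_N)=N\int_Cf$ and, as $N\to\infty$,
\[
\frac{\LE(K_N)}N\to\sum_{y\in C\cap\Z^d}f(y),\qquad\frac{\LE(\inter K_N)}N\to\sum_{y\in\inter C\cap\Z^d}f(y).
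\]
Since $U$ and $L$ are continuous in their first argument, the inequalities follow. For $C=\Delta_\lambda$ and $f(y)=2-\langle\lambda,y\rangle$, the integral equals $2^{d+1}/((d+1)!\,\lambda_1\cdots\lambda_d)$. So both constants are attained, by the definition of $U$ and $L$.
\end{proof}

\section{Two-dimensional case}\label{sec:two}

For $n=2$ the two sums can be evaluated. Let $h_i=\lambda_i/2$, and let $\theta_\pm$ be the fractional part of $(1\pm h_1)/h_2$. Summing an arithmetic progression gives
\begin{align*}
U(\lambda)&=(1+h_1)(1+h_1+h_2)+\theta_+(1-\theta_+)h_2^2,\\
L(\lambda)&=(1-h_1)(1-h_1-h_2)+\theta_-(1-\theta_-)h_2^2\qquad(h_1\le1).
\end{align*}
The products in \eqref{eq:bhwup} and \eqref{eq:bhwlow} are $(1\pm h_1)(1\pm2h_2)$. So one summand $h_2$ is replaced by $h_1$, and a non-negative periodic term is added. This term strengthens the lower bound, and it is the reason why $U(\lambda)$ can exceed the product in \eqref{eq:bhwup} when $h_1$ is close to $h_2$.

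\begin{proof}[Proof of Proposition \ref{prop:trapezoid}]
We have $\LE(Q)=8+6+4+2=20$ and $\vol(Q)=12$. Let $T=\conv\{0,b_1e_1,b_2e_2\}$ with $b_1\ge7$ and $b_2\ge3$. We have to show that $\LE(T)<\frac53\vol(T)=\frac56b_1b_2$.

If $b_1\ge9$, then \eqref{eq:extremal} for the divisible vector $(2/9,2/3)$ gives $\LE(T)/\vol(T)\le44/27<5/3$. If $b_2\ge7/2$, then the divisible vector $(2/7,4/7)$ gives $\LE(T)/\vol(T)\le80/49<5/3$.

So let $b_1<9$ and $b_2<7/2$. Then $s=b_1/b_2$ lies in $(2,3)$, and
\[
\LE(T)=\sum_{y=0}^3\big(\lfloor b_1-sy\rfloor+1\big).
\]
If two real numbers differ by $s$, their fractional parts add up to at least $\delta=\min\{s-2,3-s\}$. Applying this to the rows $y=0,1$ and $y=2,3$, we get
\[
\LE(T)\le4b_1-6s+4-2\delta.
\]
For $s\le5/2$ this yields
\[
\frac{\LE(T)}{b_1}\le4-\frac8{b_2}+\frac8{b_1}\le\frac{36}7-\frac8{b_2}<\frac56b_2,
\]
because $\frac56b_2+\frac8{b_2}\ge2\sqrt{20/3}>\frac{36}7$. For $s\ge5/2$ it yields
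\[
\frac{\LE(T)}{b_1}\le4-\frac4{b_2}-\frac2{b_1}<\frac{34}9-\frac4{b_2}<\frac56b_2,
\]
because $\frac56b_2+\frac4{b_2}\ge\frac{23}6>\frac{34}9$ for $b_2\ge3$.
\end{proof}

\end{document}
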